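\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\renewenvironment{proof}{\noindent{\bf Proof.}}{\hspace*{3mm}$\Box$\vspace{9pt}}
\newcommand{\KG}{\operatorname{KG}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Zg}{{}_R{\rm Zg}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Krull--Gabriel dimension of generically bounded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
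\maketitle

\begin{abstract}
We prove that a domestic algebra has finite Krull--Gabriel dimension whenever its finite-dimensional indecomposable modules satisfy a boundedness condition. We give a bound for the dimension and describe the points of the Ziegler spectrum. The condition holds for all domestic clannish algebras, and for string algebras the bound is the exact value.
\end{abstract}

\tableofcontents

\section{Introduction}

The Krull--Gabriel dimension $\KG(R)$ of a finite-dimensional algebra counts the steps needed to exhaust its category of finitely presented functors by repeatedly factoring out the objects of finite length. By a theorem of Auslander it is $0$ exactly in finite representation type. It is never $1$, by Herzog \cite{Her} and Krause \cite{Kra}, and Geigle \cite{Gei} showed that it is $2$ for tame hereditary algebras.

Prest has conjectured that $\KG(R)$ is finite if and only if $R$ is domestic, see \cite[9.1.15]{PreNBK}. That domestic algebras have finite dimension has so far been proved one class at a time; \cite{Pas} is a recent survey. The case of string algebras is due to Laking, Prest and Puninski \cite{LPP}, who found the value $n+2$, where $n$ is the length of a longest path in the bridge quiver. Sardar \cite{Sar} has transferred the finiteness to skew-gentle algebras by means of skew group algebras. The proof in \cite{LPP} starts from the list of indecomposable pure-injective modules, which was conjectured by Ringel and established in \cite{PP} by a long combinatorial argument.

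In this paper we show that, for an arbitrary domestic algebra, information about the finite-dimensional modules is enough. Call a domestic algebra {\bf generically bounded} if every finitely presented functor which vanishes on the generic modules has bounded dimension on the finite-dimensional indecomposables. Concretely, this says that each indecomposable differs, by a change of bounded rank, from a direct sum of boundedly many modules induced from the Kronecker algebra (\ref{concrete}). Our main result, Theorem \ref{main}, is that such an algebra has finite Krull--Gabriel dimension, at most $s+1$, where $s$ is the number of arbitrarily large Kronecker summands which one indecomposable can involve.

The description of the pure-injectives is an output of the proof. Every indecomposable pure-injective is generic, or differs only in a finite-dimensional part from a finite direct sum of Pr\"ufer and adic modules, and there are no superdecomposable ones. For string algebras $s=n+1$, so we recover the upper bound of \cite{LPP} without using \cite{PP}. The theorem applies to every domestic clannish algebra, in any characteristic, and to algebras obtained from generically bounded ones by certain one-point extensions.

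This falls short of Prest's conjecture. We do not prove that every domestic algebra is generically bounded, nor that the condition is necessary. When there are no generic modules, the assertion that $R$ is generically bounded is the second Brauer--Thrall theorem, so the missing statement is one of that kind; compare \cite{Sch}.

We use Crawley-Boevey's theory of generic modules \cite{CB91}, and the Ziegler spectrum of the Kronecker algebra as determined by Prest \cite{PreTame} and Ringel \cite{RinTame}. Counting Kronecker summands is modelled on the counting of bands in \cite{LPP}, and comparing modules by the rank of a difference follows Elek \cite{Elek}. The main new ingredients are a lifting property, valid over every tame algebra (\ref{lift}), and a way of correcting approximate homomorphisms (\ref{maps}).

\vspace{4pt}

Throughout, $K$ is an algebraically closed field, $R$ is a finite-dimensional $K$-algebra and modules are left modules. Our general reference for purity and the Ziegler spectrum is \cite{PreNBK}.

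Section \ref{secalgs} introduces the algebras and gives examples, and Section \ref{seczg} recalls what we need about the spectrum. In Section \ref{seckr} we attach Kronecker modules to $R$-modules. The pure-injectives are described in Section \ref{secmods} and the dimension is bounded in Section \ref{secdim}.

\section{The algebras}\label{secalgs}

Let $\cA$ be the abelian category of finitely presented $K$-linear functors from $R\mbox{-mod}$ to vector spaces. We extend its objects to all modules by direct limits, so they are the functors defined by pp-pairs. Unless it has values in a module category, a {\bf functor} means an object of $\cA$, and likewise for subfunctors.

Two finite-dimensional modules are {\bf within rank} $c$ if, after adding to each a module of dimension at most $c$, their underlying spaces can be identified so that the two actions of any element of $R$ differ by a map of rank at most $c$. For instance, if a homomorphism has kernel and cokernel of dimension at most $c$, then its domain and codomain are within rank $2c$.

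\begin{lemma}\label{rank} Let $F$ be a functor.

\noindent (1) There is $c_F$ such that $|\dim F(M)-\dim F(M')|\le c_F c$ whenever $M$ and $M'$ are within rank $c$.

\noindent (2) Let $B$ be an $R$-$K[x]$-bimodule, free of finite rank over $K[x]$. There is a localisation $A=K[x,g^{-1}]$ such that $F(B\otimes A)$ is free over $A$ and $F(B\otimes V)\cong F(B\otimes A)\otimes V$, naturally in the $A$-module $V$.
\end{lemma}
\begin{proof}
There is an exact sequence $0\to\Hom(L_3,-)\to\Hom(L_2,-)\to\Hom(L_1,-)\to F\to0$ with the $L_j$ finite-dimensional, and each $\Hom(L_j,M)$ is the kernel of a fixed matrix over $R$ acting on a power of $M$. This gives (1). For (2), evaluate on $B$ and choose $g$ so that the finitely many maps of $K[x]$-modules involved acquire free cokernels.
\end{proof}

A module is {\bf generic} if it is indecomposable, infinite-dimensional and of finite length over its endomorphism ring. Write $J_n(\mu)=K[x]/(x-\mu)^n$.

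\begin{theorem}\label{CB} (\cite[\S5]{CB91}) Let $R$ be tame. For each generic module $G$ there are a non-zero $f\in K[x]$ and an $R$-$K[x]$-bimodule $B$, free of finite rank over $K[x]$, with $B\otimes K(x)\cong G$, such that on finite-dimensional $K[x,f^{-1}]$-modules $B\otimes-$ preserves indecomposability and almost split sequences and reflects isomorphism. In each dimension, all but finitely many indecomposables have the form $B\otimes J_n(\mu)$ for one of finitely many $G$. The algebra is domestic if and only if it has finitely many generic modules.
\end{theorem}

We call $\mu\in K$ {\bf admissible} for $G$ if $f(\mu)\ne0$. For domestic $R$ let $\cS\subseteq\cA$ be the Serre subcategory of functors which vanish on all generic modules. By \ref{rank}(2) and \ref{CB}, a functor in $\cS$ vanishes on all but finitely many indecomposables of each dimension. By definition, $R$ is generically bounded if each $F\in\cS$ has bounded dimension on the finite-dimensional indecomposables.

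For example, every finite-dimensional indecomposable over the Kronecker algebra is within bounded rank of some $J_n(\mu)$, where $\mu$ may be chosen freely. So that algebra is generically bounded, by \ref{rank}.

\vspace{4pt}

A {\bf clannish} algebra \cite{CB89} is defined like a string algebra, except that the quiver may have special loops $e$, each satisfying a quadratic equation with distinct non-zero roots. We use the classification of modules in the form given in \cite{BTCB}. Words are formed from arrows, inverse arrows and letters $e^*$, subject to conditions on subwords of bounded length. A word $w$ defines a module $M(w)$ with one basis vector at each position, each letter acting between its two neighbours. A letter $e^*$ acts by a companion matrix in one of two orientations, chosen by comparing lexicographically the parts of $w$ on its two sides.

Every finite-dimensional indecomposable is either a direct summand of $M(w)$ with $w$ finite, or a band module $M(w)\otimes V$ with $w$ periodic. Here $V$ is an indecomposable module over $K[x,x^{-1}]$ or, if $w$ has a reflection symmetry, over the free product $\Gamma$ of two copies of $K\times K$. Different $w$, up to shift and inversion, and different $V$ give different band modules.

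\begin{prop}\label{clan} Every domestic clannish algebra, in particular every domestic string algebra, is generically bounded.
\end{prop}
\begin{proof}
Words are paths in a finite directed graph. If two different simple cycles of this graph met, there would be exponentially many one-parameter families of band modules, contrary to \ref{CB}. So there are finitely many periodic words, and each finite word is a concatenation of boundedly many segments, each of which is a single letter or follows a periodic word.

Along a maximal segment of the second kind, a letter $e^*$ far from the ends is oriented as in the periodic word, unless that word is symmetric about it. In the symmetric case its orientation is decided by what happens at the nearer end of the segment. So, apart from boundedly many positions, the orientation is periodic on each half of the segment.

Each of the finitely many oriented periodic words which arise defines an $R$-$K[x,x^{-1}]$-bimodule $B'$, with $x$ acting as the shift. The fibre $B'\otimes J_1(\mu)$ is $M(w)\otimes V_\mu$, where $V_\mu$ is either $J_1(\mu)$ or a two-dimensional $\Gamma$-module. In the latter case the product of the two special loops has trace $c_{-1}\mu^{-1}+c_0+c_1\mu$ on $V_\mu$, with $c_1\neq0$. In both cases the fibres include infinitely many non-isomorphic indecomposables. Hence a given $F\in\cS$ vanishes on infinitely many fibres and so, by \ref{rank}(2), on $B'\otimes J_n(\mu)$ for a suitable $\mu$ and all $n$. For finite $w$, the module $M(w)$ is within bounded rank of a direct sum of such modules. By \ref{rank}(1), $F$ is bounded on these $M(w)$.

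It remains to treat $V\mapsto F(M(w)\otimes V)$ for each periodic $w$. The rings $K[x,x^{-1}]$ and $\Gamma$ are hereditary, prime and finite over a central principal ideal domain, so their finite-dimensional indecomposables are uniserial, hence cyclic. Our functor vanishes on almost all simple modules, hence on the generic module, and so is killed by a non-zero central element. Its value at $V$ is a subquotient of a fixed power of $V$, so needs boundedly many generators over the centre. Therefore it has bounded dimension.
\end{proof}

Here is a way of making further examples. Let $E$ be an $R$-module with $\dim\Hom(E,M)\le1$ for every finite-dimensional indecomposable $M$. The indecomposables with $\Hom(E,M)\ne0$ form a poset, in which $M\le M'$ if some map $M\to M'$ is non-zero on $\Hom(E,-)$.

\begin{prop}\label{onept} If $R$ is generically bounded and this poset contains none of Kleiner's five critical posets, then the one-point extension $R[E]$ is generically bounded.
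\end{prop}
\begin{proof}
Apart from one simple module, an indecomposable $R[E]$-module which is not an $R$-module is a pair $(M,V)$ with $0\ne V\subseteq\Hom(E,M)$. It is an indecomposable representation of the finite subposet formed by the summands of $M$. By \cite{Kle} that subposet has finite type, and $\dim V$ and the number of summands of $M$ are bounded by an absolute constant. The poset has width at most $3$, so by the Harada--Sai lemma it has finitely many elements of each dimension. Thus there are finitely many such pairs in each dimension, and $R[E]$ is domestic with the same generic modules as $R$. Since $(M,V)$ is within bounded rank of $M$, the result follows from \ref{rank}(1).
\end{proof}

\section{The Ziegler spectrum and dimension}\label{seczg}

The facts in this section can be found in \cite{PreNBK}. The {\bf points} of the Ziegler spectrum $\Zg$ are the indecomposable pure-injective modules. The sets $(F)=\{N: F(N)\ne0\}$, for $F\in\cA$, are compact and form a basis of open sets. The finite-dimensional points are dense, and generic points are closed.

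Serre subcategories of $\cA$ correspond to closed sets. We write $\cA_{\cX}$ for the quotient of $\cA$ by the functors which vanish on $\cX$, and $\cA_N$ when $\cX$ is the closure of $N$. A simple object of $\cA_{\cX}$ is non-zero at exactly one point of a closed set $\cX$, and is determined by that point.

If $N$ is pure-injective, $y\in F(M)$ and $y'\in F(N)$, then some map $M\to N$ takes $y$ to $y'$ provided that $y'\in H(N)$ for every subfunctor $H\subseteq F$ with $y\in H(M)$. An endomorphism of a point which fixes a non-zero element of some $F(N)$ is an automorphism.

We have $\KG(R)\le n$ if and only if there are Serre subcategories $0=\cA_{-1}\subseteq\cA_0\subseteq\dots\subseteq\cA_n=\cA$ such that all objects of each $\cA_j/\cA_{j-1}$ have finite length.

\subsection{The Kronecker algebra}

A Kronecker module is a pair of linear maps $a,b:Y_1\to Y_2$. We regard a $K[x]$-module as a Kronecker module with $a=1$ and $b=x$. The points are the preprojectives $P_n$, the preinjectives $I_n$, the regular modules $J_n(\lambda)$, a Pr\"ufer and an adic module for each $\lambda\in K\cup\{\infty\}$, and the generic module $K(x)$. Here $P_n$ and $I_n$ have dimension $2n+1$. Every pure-injective is the hull of a direct sum of points. The closure of a Pr\"ufer or adic point consists of that point and $K(x)$. An adic module has endomorphism ring $K[[t]]$.

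Let $\Omega^-_{\lambda,r}(Y)$ be the space of maps $J_1(\lambda)\to Y$ which extend to $J_{r+1}(\lambda)$, modulo those which factor through a power of $I_r$. This functor is one-dimensional on $I_n$ and $J_n(\lambda)$ for $n>r$ and on the $\lambda$-Pr\"ufer module, and is zero on all other points. Its dual $\Omega^+_{\lambda,r}$ does the same for $P_n$, $J_n(\lambda)$ and the $\lambda$-adic module. For finite-dimensional $Z$ let $S_Z$ be the simple functor whose dimension is the multiplicity of $Z$ as a direct summand. From these we obtain:

\vspace{4pt}
\noindent $(*)$ if $\cZ$ is a finite set of non-generic points and $Z\in\cZ$, then there is a functor $F_Z$ which is one-dimensional on $Z$ and vanishes on $K(x)$ and on the other members of $\cZ$.

\section{Kronecker modules attached to generic modules}\label{seckr}

In this section $R$ is any tame algebra and $G_1,\dots,G_m$ are non-isomorphic generic modules.

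\subsection{Two adjoint functors}

Fix $i$ and let $B$ be the bimodule of \ref{CB} for $G_i$. Choose a finite-dimensional $R$-submodule $D_0$ which generates $B$ over $K[x]$, and put $D_n=D_0+xD_0+\dots+x^nD_0$. Multiplication by $x$ gives surjections $D_n/D_{n-1}\to D_{n+1}/D_n$, which are bijective from some $n$ on. For such an $n$ put $D=D_n$ and $D'=D_{n+1}$. Counting dimensions in each degree shows that
\begin{equation}\label{res}
0\to D\otimes_K K[x]\to D'\otimes_K K[x]\to B\to0
\end{equation}
is exact, where the first map is $d\otimes p\mapsto xd\otimes p-d\otimes xp$.

For an $R$-module $M$ let $\Phi_i(M)$ be the Kronecker module
$$\Hom(D',M)\rightrightarrows\Hom(D,M),$$
where $a$ is restriction and $b$ is composition with $x:D\to D'$. Let $T_i$ be the left adjoint of $\Phi_i$. Both commute with products and direct limits, so they preserve pure-injectivity, and composing with them preserves finite presentation of functors. By (\ref{res}), if $V$ is a $K[x]$-module then $T_iV=B\otimes V$, and $T_i$ is exact on sequences which end in $V$. For a tuple $X=(X_1,\dots,X_m)$ of Kronecker modules we write $TX=\bigoplus_iT_iX_i$.

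\begin{lemma}\label{tube} If $\mu$ is admissible for $G_i$ and $M$ is finite-dimensional, then the multiplicity of $J_n(\mu)$ in $\Phi_i(M)$ equals that of $T_iJ_n(\mu)$ in $M$.
\end{lemma}
\begin{proof}
Put $E_n=T_iJ_n(\mu)$. The first multiplicity is the dimension of the space of maps $J_1(\mu)\to\Phi_i(M)$ which extend to $J_n(\mu)$, modulo those which extend to $J_{n+1}(\mu)$. By adjunction this is $\dim H(M)$, where $H$ is defined in the same way from $E_1\subseteq E_n\subseteq E_{n+1}$. The map $E_n\to E_{n+1}\oplus E_{n-1}$ is left almost split and its second component kills $E_1$. So $H$ is a quotient of the simple functor at $E_n$. It is non-zero: if $E_1\subseteq E_n$ extended to $E_{n+1}$, the resulting endomorphism of $E_n$ would be invertible, and $E_n$ would be a summand of $E_{n+1}$.
\end{proof}

\begin{lemma}\label{decomp} There are a finite set $\Sigma\subseteq K\cup\{\infty\}$, containing $\infty$ and all inadmissible values, and finite-dimensional Kronecker modules $C_{ij}$, with the following property. Let $A$ be obtained from $K[x]$ by inverting $x-\lambda$ for all finite $\lambda\in\Sigma$. Then, naturally in the $A$-module $V$,
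$$\Phi_iT_iV=V\oplus(C_{ii}\otimes_KV),\qquad \Phi_iT_jV=C_{ij}\otimes_KV\quad(i\ne j),$$
the inclusion of $V$ being the unit of the adjunction. Moreover $T_iV$ has no indecomposable summand in common with $T_iC_{ii}$.
\end{lemma}
\begin{proof}
Consider $\Phi_i(G_j)$ as a finite-dimensional Kronecker module over the field $K(x)$. By Kronecker's normal form it is $W\oplus(C_{ij}\otimes_KK(x))$, where $W$ is regular and has no eigenvalue in $K\cup\{\infty\}$. For almost all $\nu$ this specialises to a decomposition of $\Phi_iT_jJ_1(\nu)$ in which the eigenvalues $\mu$ of $W_\nu$ are admissible. By \ref{tube}, each summand $J_n(\mu)$ of $W_\nu$ gives $T_jJ_1(\nu)\cong T_iJ_n(\mu)$.

If $i\neq j$, choose $F$ with $F(G_j)\ne0=F(G_i)$. By \ref{rank}(2) such an isomorphism is possible for only finitely many $\nu$, so $W=0$. If $i=j$ then $W_\nu=J_1(\nu)$. The unit does not extend to $J_2(\nu)$, so it has a non-zero component in $W_\nu$. Hence the unit splits over $K(x)$, with complement $C_{ii}\otimes K(x)$.

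By \ref{rank}(2), these decompositions hold for all $A$-modules once $\Sigma$ is large enough. So does the last assertion, since the simple functors at the summands of $T_iC_{ii}$ vanish on $G_i$.
\end{proof}

We write $\pr:\Phi_iT_iV\to V$ for the projection.

\subsection{Lifting homomorphisms}

Maps into $\Phi_i(N)$ come from $R$-homomorphisms, by adjunction. We need the corresponding statement for maps out of it.

\begin{prop}\label{lift} Let $N$ be any $R$-module and $V$ a pure-injective $A$-module. Every Kronecker map $\Phi_i(N)\to V$ has the form $\pr\circ\Phi_i(h)$ for some $h:N\to T_iV$.
\end{prop}
\begin{proof}
We omit the index $i$. Suppose first that $N$ is finite-dimensional and $V=J=J_n(\mu)$. The maps $\pr\circ\Phi(h)$ form an $\End(J)$-submodule of $\Hom(\Phi N,J)$, and this space is dual to $\Ext^1(J,\Phi N)$ by the Auslander--Reiten formula. If the submodule is proper, there is therefore $0\ne\varepsilon\in\Ext^1(J,\Phi N)$ with $(\pr\circ\Phi h)_*\varepsilon=0$ for all $h$.

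Applying $T$ to an extension and pushing out along the counit defines a map $\iota:\Ext^1(J,\Phi N)\to\Ext^1(TJ,N)$, which is natural in $N$ and, by adjunction, injective. Let $\alpha$ be the almost split sequence ending in $J$ and let $u:J\to\Phi TJ$ be the unit. Then $\iota(u_*\alpha)=T\alpha$ is almost split, by \ref{CB}. As $\iota\varepsilon\ne0$, there is $h:N\to TJ$ with $h_*\iota\varepsilon=T\alpha$. Hence $(\Phi h)_*\varepsilon=u_*\alpha$, and so $(\pr\circ\Phi h)_*\varepsilon=\alpha\neq0$, a contradiction.

In general, as functors of the $A$-module $V$,
$$\Hom_R(N,TV)=\Hom_A(B^\vee\otimes_RN,V),\qquad\Hom(\Phi N,V)=\Hom_A(\gamma N,V),$$
where $B^\vee=\Hom_{K[x]}(B,A)$ and $\gamma N$ is the $A$-module induced from $\Phi N$. So $h\mapsto\pr\circ\Phi h$ is induced by a natural map $\kappa_N:\gamma N\to B^\vee\otimes_RN$. For finite-dimensional $N$ these are finitely generated modules over the principal ideal domain $A$, and $\Hom(\kappa_N,J)$ is surjective for all $J$ of finite length. Thus $\kappa_N$ is a pure embedding. Both sides commute with direct limits, so this holds for every $N$, and the result follows.
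\end{proof}

\begin{cor}\label{homog} Let $V$ be an indecomposable pure-injective $A$-module. Then $T_iV$ is a point, and it is a summand of a module $N$ if and only if $V$ is a summand of $\Phi_i(N)$.
\end{cor}
\begin{proof}
By adjunction and \ref{decomp}, an endomorphism $c$ of $T_iV$ is $T_i\theta+\rho$, where $\theta$ is the restriction of $\pr\circ\Phi_i(c)$ to $V$ and $\rho$ factors through a direct sum of copies of $T_iC_{ii}$. The maps with such a factorisation form a nilpotent ideal, because $T_iV$ shares no summand with $T_iC_{ii}$ and the radical of $\End(T_iC_{ii})$ is nilpotent. So $\End(T_iV)$ is local, and $c$ is invertible if $\theta$ is.

If $V$ is a summand of $\Phi_i(N)$, then adjunction and \ref{lift} give maps $T_iV\to N\to T_iV$ whose composite has $\theta=1$. The converse is clear from \ref{decomp}.
\end{proof}

We call the points $T_iV$ {\bf homogeneous}. They include the $G_i$.

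\section{The modules}\label{secmods}

From now on $R$ is generically bounded, and $G_1,\dots,G_m$ are all its generic modules.

\subsection{Values of functors}

\begin{lemma}\label{values} Let $F\in\cS$ have dimension at most $c$ on the finite-dimensional indecomposables. For every point $N$, $\dim_KF(N)$ equals the length of $F$ in $\cA_N$, and is at most $c$. For each $d$, the set of points with $\dim F(N)\ge d$ is open.
\end{lemma}
\begin{proof}
If a chain $F_0\subset\dots\subset F_d$ of subfunctors of $F$ is strictly increasing on $N$, then it is so on the open set $\bigcap_j(F_j/F_{j-1})$, which contains a finite-dimensional point. So $F$ has length at most $c$ in $\cA_N$, and everything will follow if we show that $\dim F(N)=1$ when $F$ is simple in $\cA_N$.

First we claim that $\End(F)=K$ in $\cA_N$. If not, this division algebra contains a transcendental element, represented by a map $b:F'\to F/F''$, where $F/F'$ and $F''$ vanish on $N$. Together with the canonical map $a:F'\to F/F''$, this assigns to each module $M$ a Kronecker module $\Xi(M)$, and $\Xi(N)$ is a non-zero sum of copies of $K(x)$. By density, $K(x)$ is in the closure of the summands of the $\Xi(M)$ with $M$ a finite-dimensional point. These summands have bounded dimension, so they include modules $J_n(\mu)$ for infinitely many $\mu\in K$.

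The functor $\ker(b-\mu a)=\Hom(J_1(\mu),\Xi(-))$ is a quotient of $\Hom(L_\mu,-)$, where $\dim L_\mu$ is bounded independently of $\mu$. Indeed, $L_\mu$ is a pushout formed from fixed presentations of $F'$ and $F/F''$. If $\Xi(M)$ has a summand $J_n(\mu)$, then the inclusion of $J_1(\mu)$ in it factors through $\Xi(L_\mu)$. So $\Xi(L_\mu)$ has a regular summand with eigenvalue $\mu$. One module accounts for only finitely many $\mu$. Hence $\Xi$ is non-zero on infinitely many indecomposables of bounded dimension, which is impossible as $F'\oplus F/F''\in\cS$. This proves the claim.

Now suppose that $y,y'\in F(N)$ are linearly independent. By the claim, the subobjects of $F\oplus F$ in $\cA_N$ correspond to the subspaces of $K^2$, so no proper one contains $(y,y')$. Some endomorphism of $N$ therefore takes $(y,y')$ to $(y,0)$. It fixes $y$, so is invertible, yet it kills $y'$. This is a contradiction.
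\end{proof}

The lemma applies in particular to the Kronecker algebra.

Fix a large integer $r$, and call $P_n$, $I_n$ and $J_n(\lambda)$ {\bf small} if $n\le r$ and $\lambda\in\Sigma$. There are finitely many small modules. Enlarging $\Sigma$ and $r$, we may assume that every indecomposable summand of each $C_{ij}$ is small.

The functor $\Omega=\bigoplus_{\lambda\in\Sigma}(\Omega^-_{\lambda,r}\oplus\Omega^+_{\lambda,r})$ vanishes on exactly those Kronecker points which are small or are $A$-modules. So $\Omega\Phi_i\in\cS$. If a point $N$ is not homogeneous then, by \ref{homog}, no indecomposable summand of $\Phi_i(N)$ is an $A$-module. By \ref{values}, and by \ref{decomp} in the homogeneous case, we deduce that for every point $N$
$$\Phi_i(N)=X_i(N)\oplus(\mbox{a direct sum of small modules}),$$
where $X_i(N)$ is a direct sum of non-small points whose number is bounded independently of $N$. We call $X(N)=(X_1(N),\dots,X_m(N))$ the {\bf type} of $N$. It involves $K(x)$ only if $N$ is generic.

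\subsection{Approximation by induced modules}

Choose a Kronecker functor $\Theta$ which vanishes on the small modules and has length one on $K(x)$, and put $\Theta_i=\Theta\Phi_i$. By \ref{decomp}, $\Theta_i(G_j)$ is one-dimensional over $K(x)$ if $i=j$ and is zero otherwise. So the $\Theta_i$ are the simple objects of $\cA/\cS$, a category in which every object has finite length. For a linear map $f$ put $|f|=\dim\ker f+\dim\coker f$.

\begin{lemma}\label{five} There are $F_0\in\cS$ and a constant $c$ such that, for every homomorphism $f:M\to N$,

\noindent (1) if $F_0(f)$ and all the $\Theta_i(f)$ are bijective, then so is $f$;

\noindent (2) $|f|\le c\,\big(\sum_i|\Theta_i(f)|+\dim F_0(M)+\dim F_0(N)\big)$.
\end{lemma}
\begin{proof}
The forgetful functor has a finite filtration in which each factor either lies in $\cS$ or is joined to some $\Theta_i$ by a finite zigzag of maps with kernels and cokernels in $\cS$. Let $F_0$ be the direct sum of all the objects of $\cS$ which occur here, and apply the snake lemma repeatedly.
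\end{proof}

\begin{prop}\label{fredholm} Let $N$ be a non-generic point of type $X$, and let $g:TX\to N$ be adjoint to the inclusions $X_i\to\Phi_i(N)$. Then $|g|$ is finite, and is bounded independently of $N$.
\end{prop}
\begin{proof}
The following Kronecker functors vanish on $K(x)$: the $F_0T_j$, the $\Theta_iT_j$ for $i\ne j$, and the kernel and cokernel of the map $\Theta\to\Theta_iT_i$ induced by the unit. By \ref{values} they have bounded dimension on points, hence on the $X_j$. The composite $\Theta(X_i)\to\Theta_i(TX)\to\Theta_i(N)$ is bijective, because $\Theta$ kills small modules. So $|\Theta_i(g)|$ is bounded, and \ref{five}(2) applies.
\end{proof}

\begin{cor}\label{concrete} A domestic algebra is generically bounded if and only if there is $c$ such that every finite-dimensional indecomposable is within rank $c$ of a direct sum of at most $c$ modules $T_iZ$, with $Z$ a finite-dimensional indecomposable Kronecker module.
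\end{cor}
\begin{proof}
One direction is \ref{fredholm}. For the other, if $F\in\cS$ then $FT_i$ vanishes on $K(x)$, so is bounded on the modules $Z$. Now use \ref{rank}(1).
\end{proof}

\subsection{The morphisms}

The pp-type of an element of an infinite-dimensional point need not be finitely generated. We show that it becomes so if we restrict the Kronecker summands of the target.

\begin{prop}\label{maps} Let $N$ be a non-generic point, let $F\in\cS$ and $y\in F(N)$, and let $\cZ$ be a finite set of non-generic Kronecker points. There is a subfunctor $H\subseteq F$, with $y\in H(N)$, which has the following property. If each $\Phi_i(N')$ is a direct sum of copies of members of $\cZ$, and $y'\in H(N')$, then some map $N\to N'$ takes $y$ to $y'$.
\end{prop}
\begin{proof}
Let $X$ be the type of $N$. It is the directed union of finite-dimensional subtuples $Y$ such that every map $Y_i\to K(x)$ extends to $X_i$. For a Pr\"ufer summand use its regular submodules. For an adic summand use direct sums of indecomposable preprojectives on generators which are independent over $K(x)$. All the subtuples below are taken from this family.

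By \ref{fredholm}, $N$ is obtained from $TX$ by adding finitely many generators and relations. So there are a subtuple $Y$ and a finite-dimensional module $L$ such that $N$ is the pushout of $L\leftarrow TY\to TX$. For $Y'\supseteq Y$ let $L'$ be the pushout of $L\leftarrow TY\to TY'$. Then $N$ is the direct limit of the $L'$, so after enlarging $Y$ we may assume that $y$ comes from $y_0\in F(L)$. Call a map with domain $TY$ {\em extendable} if it factors through $TX$. A map $L\to N'$ factors through $N$ if its restriction to $TY$ is extendable.

\vspace{4pt}

{\em Step 1. Let $Z\in\cZ$ be adic, with endomorphism ring $K[[t]]$, and fix $i$. There is $e$ such that, for every $\delta\in t^e\Hom(Y_i,Z)$, some $u:L\to T_iZ$ has $F(u)=0$ and restricts on $TY$ to $T_i\delta$ plus an extendable map.} Here $T_i\delta$ is taken to be zero on $T_jY_j$ for $j\neq i$.

Let $\delta_0:Y_i\to K(x)$. Extend it to $X_i$, then to $\Phi_i(N)$, and use \ref{lift} to obtain $h:N\to T_iK(x)$. By \ref{decomp}, the restriction of $h$ to $TY$ is $T_i\delta_0+\nu$, where $\nu$ is defined on $TX$ and is adjoint to maps $X_j\to C_{ji}\otimes_KK(x)$. Without changing $\nu$ on $TY$, we may compose these maps with projections onto finite-dimensional summands. Then $\nu$ factors through a finite-dimensional module.

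Now $T_iK(x)$ is the direct limit of the modules $T_iW$, where $W\subseteq K(x)$ is indecomposable preprojective. So for large $W$ the maps $h|_L$, $\delta_0$ and $\nu$, and the equation between them, lift to $W$. We obtain $h_W:L\to T_iW$ whose restriction to $TY$ is $T_i\delta_0$ plus an extendable map.

By \ref{values}, $F(T_iZ)$ is finite-dimensional, so it is killed by some $t^{d}$. For $\beta\in t^d\Hom(W,Z)$, the map $u=T_i\beta\circ h_W$ has the required properties for $\delta=\beta\delta_0$. The $K[[t]]$-module $\Hom(Y_i,Z)$ is free, of rank the number of preprojective summands of $Y_i$. As $\delta_0$ runs over a $K(x)$-basis of $\Hom(Y_i,K(x))$, the maps $\beta\delta_0$ span a submodule of the same rank. This proves Step 1.

\vspace{4pt}

{\em Step 2. The choice of $H$.} For $Z\in\cZ$ consider the images of the restriction maps $\Hom(Y'_i,Z)\to\Hom(Y_i,Z)$. They are $\End(Z)$-submodules which decrease as $Y'$ grows. Since $Z$ is pure-injective, their intersection is the image $E$ of $\Hom(X_i,Z)$.

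If $Z$ is finite-dimensional or Pr\"ufer, then $\Hom(Y_i,Z)$ is artinian, so the images are eventually equal to $E$. If $Z$ is adic, then $\Hom(Y_i,Z)$ is finitely generated over the complete ring $K[[t]]$, so by Chevalley's lemma they are eventually contained in $E+t^e\Hom(Y_i,Z)$. Choose one $Y'$ which is large enough for all $i$ and all $Z\in\cZ$. Let $H$ be the subfunctor of $F$ generated by the image of $y_0$ in $F(L')$.

\vspace{4pt}

{\em Step 3. The correction.} Let $y'\in H(N')$, so that $y'=F(v)(y_0)$ for a map $v:L\to N'$ which factors through $L'$. The restriction of $v$ to $TY$ is adjoint to maps $Y_i\to\Phi_i(N')$. These have finitely many non-zero components $Y_i\to Z$, and each component extends to $Y'_i$.

By Step 2, each component extends to $X_i$, except that when $Z$ is adic there may be an error $\delta\in t^e\Hom(Y_i,Z)$. For each such error subtract from $v$ the composite $L\to T_iZ\to N'$, in which the first map is the $u$ of Step 1 and the second is adjoint to the inclusion $Z\to\Phi_i(N')$. The resulting map is extendable on $TY$, so it factors through $N$. It still takes $y_0$ to $y'$, because $F(u)=0$.
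\end{proof}

\subsection{Points of a given type}

\begin{prop}\label{finite} Only finitely many non-generic points have a given type.
\end{prop}
\begin{proof}
Suppose that $N_1,N_2,\dots$ are distinct non-generic points of type $X$. Let ``almost all'' refer to a fixed non-principal ultrafilter. Let $\cZ$ consist of the small modules and the indecomposable summands of the $X_i$. Let $F_1\in\cS$ be the direct sum of $F_0$ and of the functors $F_Z\Phi_i$, for all $i$ and all non-small $Z\in\cZ$, with $F_Z$ as in $(*)$.

Let $\cN$ be the Serre subcategory of functors which vanish on almost all $N_j$, and let $\cX$ be the corresponding closed set. By \ref{values}, for $F\in\cS$ the number $\dim F(N_j)$ has a constant value $\sigma(F)$ for almost all $j$. The function $\sigma$ is additive, and it is zero only on $\cN$. Hence $F_1$ has finite length in $\cA_{\cX}$.

Let $E_1,\dots,E_p\in\cS$ represent its distinct composition factors, and let $M_l\in\cX$ be the point on which $E_l$ is non-zero. Then $M_l$ is not generic, and $E_l(M_l)$ is one-dimensional by \ref{values}, spanned by $y_l$ say. Put $M=\bigoplus_lM_l^{\sigma(E_l)}$.

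Apply \ref{maps} to $y_l$. The subfunctor $H\subseteq E_l$ which it provides is non-zero on $M_l$, so $E_l/H\in\cN$. Thus, for almost all $j$, every element of $E_l(N_j)$ is the image of $y_l$ under a map $M_l\to N_j$. Choosing bases of these spaces, we get $f_j:M\to N_j$ with $E_l(f_j)$ bijective for every $l$. Only finitely many objects of $\cN$ are needed to build $F_1$ from the $E_l$, and these vanish on $M$ and on almost all $N_j$. So, as in \ref{five}, $F_1(f_j)$ is bijective for almost all $j$.

Each $M_l$ is in the closure of the $N_j$, so the indecomposable summands of $\Phi_i(M_l)$ are in the closure of $\cZ$. None of them is $K(x)$, so they lie in $\cZ$. The map $F_Z\Phi_i(f_j)$ is the $Z$-isotypic block of $\Phi_i(f_j)$, taken modulo the radical. As all these blocks are invertible, $\Phi_i(f_j)$ induces an isomorphism between the non-small parts, and so $\Theta_i(f_j)$ is bijective. By \ref{five}(1), $M\cong N_j$ for almost all $j$, a contradiction.
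\end{proof}

\section{Bounding the dimension}\label{secdim}

Let $s$ be the largest integer such that, for every $r$, some finite-dimensional indecomposable $M$ has at least $s$ indecomposable summands of dimension greater than $r$ in $\Phi_1(M)\oplus\dots\oplus\Phi_m(M)$. It is finite, since types have boundedly many summands, and $s\geq1$ if there is a generic module.

For a non-generic point $N$ let $a(N)$ be the number of finite-dimensional indecomposable summands in its type. We take the $r$ of Section \ref{secmods} so large that $a(M)\le s$ for every finite-dimensional point $M$.

\begin{lemma}\label{nbhd} Every non-generic point $N$ has an open neighbourhood $U_N$, consisting of non-generic points $N'$ with $a(N')\ge a(N)$, in which equality holds for only finitely many $N'$.
\end{lemma}
\begin{proof}
The generic points form a closed set, so there is $F\in\cS$ with $F(N)\ne0$. Let $U_N$ consist of those $N'\in(F)$ for which $\dim S_Z\Phi_i(N')\ge\dim S_Z\Phi_i(N)$, for each $i$ and each finite-dimensional indecomposable summand $Z$ of $X_i(N)$. The functors $S_Z\Phi_i$ lie in $\cS$, so $U_N$ is open by \ref{values}. Clearly $a(N')\ge a(N)$ on $U_N$.

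If equality holds, then $X(N')$ and $X(N)$ have the same finite-dimensional part. If $N'$ is not homogeneous, the rest of $X(N')$ consists of boundedly many Pr\"ufer and adic modules with parameters in $\Sigma$. If $N'=T_iV$ is homogeneous and $V$ is Pr\"ufer or adic, then $F(N')\ne0$ leaves finitely many choices for $V$, by \ref{rank}(2). So only finitely many types occur, and \ref{finite} applies.
\end{proof}

\begin{example}
Let $R$ be a domestic string algebra and let $b$ be the band corresponding to $G_i$. We may take $B$, $D$ and $D'$ to be string submodules of $M({}^\infty b^\infty)$. For a finite string $w$, the graph maps form a basis of $\Phi_i(M(w))$ which splits it into Kronecker strings, one for each maximal overlap of $w^{\pm1}$ with ${}^\infty b^\infty$. The large summands come from the long runs of $b^{\pm1}$ in $w$. Hence $s$ is the greatest number of arbitrarily long runs in one string. This is $n+1$, where $n$ is the length of a longest path in the bridge quiver. So the bound below is the value $n+2$ found in \cite{LPP}.
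\end{example}

We can now prove the main theorem.

\begin{theorem}\label{main} Let $R$ be a generically bounded algebra. Then the Krull--Gabriel dimension of $R$ is finite, and
$$\KG(R)\le s+1.$$
Every non-generic indecomposable pure-injective $R$-module receives a map, with finite-dimensional kernel and cokernel, from a direct sum of boundedly many modules $T_iZ$, where each $Z$ is a finite-dimensional, Pr\"ufer or adic Kronecker module.
\end{theorem}
\begin{proof}
The second statement is \ref{fredholm}. For $j\ge-1$ let $\cX_j$ consist of the generic points and the points with $a(N)\le j$. By \ref{nbhd} this set is closed. Since $\cX_s$ contains the finite-dimensional points, it is all of $\Zg$.

Let $j\ge0$ and suppose that $F$ vanishes on $\cX_{j-1}$; in particular $F\in\cS$. The set $(F)\cap\cX_j$ is compact, and all its points have $a(N)=j$. It is covered by the sets $U_N\cap\cX_j$, which are finite by \ref{nbhd}, so it is finite. By \ref{values}, $F$ is finite-dimensional at each of these points. Hence $F$ has finite length in $\cA_{\cX_j}$. Finally, every object of $\cA_{\cX_{-1}}=\cA/\cS$ has finite length.

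So the annihilators of $\cX_s\supseteq\cX_{s-1}\supseteq\dots\supseteq\cX_{-1}\supseteq\emptyset$ filter $\cA$ in $s+2$ steps, each with a factor whose objects have finite length. Therefore $\KG(R)\le s+1$.
\end{proof}

Combining this with \ref{clan} and \ref{onept} gives the following cases of Prest's conjecture.

\begin{cor} Every domestic clannish algebra has finite Krull--Gabriel dimension. So does every algebra obtained from a generically bounded one by a sequence of one-point extensions as in \ref{onept}.
\end{cor}

The usual consequences of having Krull--Gabriel dimension, see \cite[\S\S5.3, 7.2, 7.3]{PreNBK}, also follow.

\begin{cor} A generically bounded algebra has no superdecomposable pure-injective module, and its Ziegler spectrum is a $T_0$ space of Cantor--Bendixson rank at most $s+1$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{BTCB} R. Bennett-Tennenhaus and W. Crawley-Boevey, Semilinear clannish algebras, Proc. London Math. Soc. 129 (2024).

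\bibitem{CB89} W. Crawley-Boevey, Functorial filtrations II: clans and the Gelfand problem, J. London Math. Soc. 40 (1989), 9--30.

\bibitem{CB91} W. Crawley-Boevey, Tame algebras and generic modules, Proc. London Math. Soc. 63 (1991), 241--265.

\bibitem{Elek} G. Elek, Infinite dimensional representations of finite dimensional algebras and amenability, Math. Ann. 369 (2017), 397--439.

\bibitem{Gei} W. Geigle, The Krull--Gabriel dimension of the representation theory of a tame hereditary Artin algebra and applications to the structure of exact sequences, Manuscripta Math. 54 (1985), 83--106.

\bibitem{Her} I. Herzog, The endomorphism ring of a localized coherent functor, J. Algebra 191 (1997), 416--426.

\bibitem{Kle} M. Kleiner, Partially ordered sets of finite type, and On the exact representations of partially ordered sets of finite type, Zap. Nauchn. Sem. LOMI 28 (1972), 32--59.

\bibitem{Kra} H. Krause, Generic modules over Artin algebras, Proc. London Math. Soc. 76 (1998), 276--306.

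\bibitem{LPP} R. Laking, M. Prest and G. Puninski, Krull--Gabriel dimension of domestic string algebras, arXiv:1506.07703.

\bibitem{Pas} G. Pastuszak, Covering theory, functor categories and the Krull--Gabriel dimension, arXiv:2502.17115.

\bibitem{PreTame} M. Prest, Ziegler spectra of tame hereditary algebras, J. Algebra 207 (1998), 146--164.

\bibitem{PreNBK} M. Prest, Purity, Spectra and Localisation, Cambridge University Press, 2009.

\bibitem{PP} G. Puninski and M. Prest, Ringel's conjecture for domestic string algebras, Math. Z. 282 (2016), 61--77.

\bibitem{RinTame} C. M. Ringel, The Ziegler spectrum of a tame hereditary algebra, Colloq. Math. 76 (1998), 105--115.

\bibitem{Sar} S. Sardar, Krull--Gabriel dimension of skew group algebras, arXiv:2601.11512.

\bibitem{Sch} K. Schlegel, Constructible subcategories and unbounded representation type, with an appendix by A. Fernandez Herrero, arXiv:2507.22192.

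\end{thebibliography}

\end{document}
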